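\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\SALI}{\texttt{SALI}}

\begin{document}

\title{Symplectic integration of chaotic orbits and deviation vectors for infinite time. Application to the H\'enon--Heiles model and to the restricted three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that symplectic integrators retain hyperbolic chaos for infinite time. Consider a hyperbolic set of a smooth Hamiltonian flow that satisfies a twist condition, and a symplectic integrator of order $r$ with any small fixed step $\tau$. Every orbit of the set is then followed forever by a numerical orbit, up to a small change of speed. The errors in position, in energy and in the decay rate of the \SALI{} chaos indicator are $O(\tau^r)$. For two degrees of freedom we deduce, under a nondegeneracy condition on the periods, that the topological entropy of the integrator per unit time converges to that of the flow. The shadowing theorem is false for the classical Runge--Kutta method, and it is false without twist. We verify its hypotheses in the H\'enon--Heiles model and in the planar circular restricted three-body problem.
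\end{abstract}

\section{Introduction}

Whether an orbit of a Hamiltonian system is regular or chaotic is a statement about infinite time. In practice it is decided by integrating the orbit together with some deviation vectors, and by monitoring an indicator such as the Smaller Alignment Index, \SALI{} \cite{S01}. Libert, Hubaux and Carletti \cite{LHC} proposed to advance all of these with one symplectic scheme, the \emph{global symplectic integrator}; see also \cite{MI,SG}. Their experiments show that it identifies the character of orbits with larger steps than the fourth order Runge--Kutta method ($RK4$), and they expected this behavior to be general.

The rigorous support for such computations is of two kinds. \emph{Backward error analysis} \cite{BG,HLW} compares the scheme with a modified Hamiltonian flow. It controls the energy for times of order $e^{c/\tau}$ in analytic systems, and for times of order $\tau^{-N}$ in smooth ones. Reich \cite{Reich} combined it with shadowing to treat hyperbolic systems over exponentially long intervals. \emph{Numerical KAM theory} \cite{Shang,DS} reaches infinite time, but only for regular orbits.

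We know of no counterpart of numerical KAM theory for chaotic orbits. The results on structural stability under discretization, such as \cite{Li}, do not apply, because the energy direction is neutral. This obstruction is real. A symplectic integrator is a small time-periodic perturbation of the flow, and Gelfreich and Turaev \cite{GT} proved that a generic such perturbation of a chaotic system has orbits that drift in energy. Thus a horseshoe on a given energy level might only survive as a long transient.

The aim of this paper is to show that it survives forever. Our hypothesis is a twist condition, which for a periodic orbit says that the period varies with the energy. More precisely, for every symplectic integrator and every small enough step we obtain the following.
\begin{itemize}
\item Every orbit of a twisted hyperbolic set is shadowed for all time by a numerical orbit (Theorem~\ref{th:main}).
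\item Along this numerical orbit the deviation vectors grow, and the \SALI{} decays, at the correct exponential rates up to $O(\tau^r)$ (Theorem~\ref{th:sali}).
\item The topological entropy of the set is retained up to $O(\tau^r)$. For two degrees of freedom the numerical entropy converges to that of the whole energy level, under a nondegeneracy condition on the periods (Theorem~\ref{th:ent}).
\end{itemize}
We need neither analyticity, nor a nonresonance condition on the step, nor any genericity of the discretization error.

The proof is variational. After eliminating the hyperbolic variables, we extremize the action with respect to the times at which the orbit crosses a sequence of sections. Delaying the whole future of the orbit by exactly one step leaves its action unchanged, and this forces the energy of an extremizer to stay close to its prescribed value. Obtaining bounded orbits from minimizers is an idea of Aubry--Mather theory \cite{Mather}, used for nonperiodic sequences of maps in \cite{EKMS,KO}. Actions along chaotic orbits were used in \cite{BT} to produce energy growth. In \cite{BDG} slow variables are controlled for all time by choosing the chaotic itinerary. Here the itinerary is prescribed and arbitrary.

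Section~\ref{sec:method} contains the shadowing theorem and its proof, and Section~\ref{sec:sali} treats the deviation vectors. Section~\ref{sec:results} is devoted to the entropy, to two counterexamples and to the two model problems. We conclude in Section~\ref{sec:ccl}.

\section{The method}
\label{sec:method}

Let $H$ be a $C^\infty$ Hamiltonian on an open set $U\subset\R^{2n}$, $n\ge2$. We write $x=(p,q)$ and $\omega=dp\wedge dq$, and we denote by $\varphi^t$ the flow of $X=J\nabla H=(-H_q,H_p)$.

A \emph{symplectic integrator of order $r\ge1$} is a family of maps $\Psi_\tau$, of class $C^\infty$ in $(\tau,x)$ for small $\tau$ on each relatively compact subset of $U$, such that
\[
\Psi_\tau=\varphi^\tau+O(\tau^{r+1}),\qquad \Psi_\tau^*(p\cdot dq)-p\cdot dq\ \text{ is exact.}
\]
Exactness follows from symplecticity if $U$ is simply connected. It holds on any $U$ for compositions of Hamiltonian flows, such as the $SABA$ schemes \cite{LR} used in \cite{LHC}. Here $r$ is the classical order, which is $2$ for those schemes. Orbits and deviation vectors are advanced by
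\begin{equation}\label{eq:gsi}
x_{k+1}=\Psi_\tau(x_k),\qquad \xi_{k+1}=D\Psi_\tau(x_k)\,\xi_k .
\end{equation}
For a splitting method, the second formula amounts to applying the same splitting to the variational equations. Thus (\ref{eq:gsi}) includes the global symplectic integrator.

A compact invariant set $\Lambda\subset\{H=E\}$ without equilibria is \emph{hyperbolic} if there is a continuous invariant splitting
\[
\ker dH=F^u\oplus\R X\oplus F^s
\]
over $\Lambda$, with $F^s$ contracted and $F^u$ expanded at uniform exponential rates. Since $\omega$ is invariant, $F^u$ and $F^s$ are isotropic. Since $\omega$ is nondegenerate on their sum, both have dimension $n-1$. The symplectic complement $F^c$ of $F^u\oplus F^s$ is an invariant plane field. It contains $X$, and $dH$ does not vanish on it. Choose a continuous vector field $\nu\in F^c$ with $dH(\nu)=1$, and define $\kappa$ by
\begin{equation}\label{eq:kappa}
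D\varphi^t(x)\,\nu(x)=\nu(\varphi^tx)-\kappa(x,t)\,X(\varphi^tx).
\end{equation}
The function $\kappa$ is continuous, and $\kappa(x,t+t')=\kappa(x,t)+\kappa(\varphi^tx,t')$. Another choice of $\nu$ changes it by a bounded amount.

We call $\Lambda$ \emph{twisted} if, for some $L>0$, the function $\kappa(\cdot,L)$ is everywhere positive or everywhere negative on $\Lambda$. A hyperbolic periodic orbit belongs to a family $x(E)$ with periods $T(E)$. Differentiating $\varphi^{T(E)}(x(E))=x(E)$ gives
\begin{equation}\label{eq:period}
\kappa(x,T)=T'(E).
\end{equation}
So for a periodic orbit the condition is $T'(E)\ne0$, as in \cite{GT}.

The condition is automatic for $H=|p|^2/2+W(q)$ with $W$ homogeneous of degree $d\ne0,2$, at any energy $E\neq0$. Indeed, by scaling, the field $Y=(p/2,q/d)$ satisfies $dH(Y)=H$ and $D\varphi^t\,Y=Y+(\frac12-\frac1d)tX$. Its iterates grow at most linearly in both time directions, so $Y\in F^c$. With $\nu=Y/E$ we get $\kappa=(\frac1d-\frac12)t/E$.

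\begin{theorem}\label{th:main}
Let $\Lambda\subset\{H=E\}$ be a twisted hyperbolic set and $\Psi_\tau$ a symplectic integrator of order $r$. There are $C,\tau_0>0$ with the following property. For every $\tau\in(0,\tau_0]$ and every orbit $\gamma(s)=\varphi^s(\gamma(0))$ in $\Lambda$, there are a numerical orbit $(x_k)_{k\in\mathbb Z}$ and a piecewise linear function $s:\R\to\R$ such that $|s(0)|\le2\tau$, $|s'-1|\le C\tau^r$, and
\begin{equation}\label{eq:main}
|x_k-\gamma(s(k\tau))|\le C\tau^r,\qquad |H(x_k)-E|\le C\tau^r\qquad\text{for all }k\in\mathbb Z .
\end{equation}
If (\ref{eq:main}) is required only for $k\ge0$, one can take $s(0)=0$.
\end{theorem}

Throughout, $C$ and the constants in $O(\cdot)$ are independent of $\tau$, of $\gamma$ and of the length of the time interval.

We first write the integrator as a periodically forced flow. This is a standard combination of backward error analysis \cite{BG,HLW} with a suspension, as in \cite{KP}. We include the argument for the bounds that we need.

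\begin{lemma}\label{lem:susp}
Let $V$ be an open set with compact closure in $U$. For small $\tau>0$ there is a smooth function $K_\tau(x,t)$ on $V\times\R$, $\tau$-periodic in $t$, such that $\Psi_\tau$ is the time-$\tau$ map of $H+K_\tau$ along solutions that stay in $V$, and
\[
\|K_\tau\|_{C^3}\le C\tau^r,\qquad \|\partial_tK_\tau\|_{C^1}\le C\tau^{2r}.
\]
The norms are taken in $(x,t)$. Moreover, each $x$-derivative of $K_\tau$ is $O(\tau^r)$.
\end{lemma}

\begin{proof}
We work on neighborhoods of $\overline V$ that are finite unions of balls, and shrink them finitely many times. Suppose that $\widetilde H_a=H+a^rH_r+\dots+a^{N-1}H_{N-1}$, with flow $\widetilde\varphi_a^{\,t}$, satisfies
\[
D_a:=\widetilde\varphi_a^{\,-a}\circ\Psi_a=\mathrm{id}+O(a^{N+1}).
\]
This holds for $N=r$ with $\widetilde H_a=H$. The isotopy $a\mapsto D_a$ consists of exact symplectic maps, so it is generated by a single-valued Hamiltonian $G(x,a)$, with $\nabla_xG=O(a^N)$. Normalize $G$ to vanish at one point of each component of its domain. Then $G=a^N\widehat G(x,a)$ with $\widehat G$ smooth. Adding $a^N\widehat G(x,0)/(N+1)$ to $\widetilde H_a$ raises $N$ by one, so we may take $N=2r+3$.

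Let $\beta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. The path $\widetilde\varphi_\tau^{\,t}\circ D_{\tau\beta(t/\tau)}$, $0\le t\le\tau$, joins the identity to $\Psi_\tau$. Its Hamiltonian is
\[
\widetilde H_\tau(x)+\beta'(t/\tau)\,G\big(\widetilde\varphi_\tau^{\,-t}x,\tau\beta(t/\tau)\big).
\]
The second term vanishes near $t=0$ and $t=\tau$, so it extends periodically. Any of its derivatives that contains $j$ differentiations in $t$ is $O(\tau^{N-j})$. The first term is independent of $t$ and equals $H+O(\tau^r)$.
\end{proof}

Theorem~\ref{th:main} follows from Lemma~\ref{lem:susp} and the next proposition, by taking $\Delta=C\tau^r$ and $x_k=y(k\tau)$. In the proposition the period need not be small.

\begin{proposition}\label{prop:forced}
Let $\Lambda$ be a twisted hyperbolic set and $V$ a neighborhood of it. There are $C,\Delta_0>0$ with the following property. Let $K(x,t)$ be smooth on $V\times\R$ and $\tau$-periodic in $t$, with $0<\tau\le1$ and
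\begin{equation}\label{eq:K}
\|K\|_{C^3}\le\Delta,\qquad \|\partial_tK\|_{C^1}\le\Delta^2,\qquad 0<\Delta\le\Delta_0 .
\end{equation}
Then for every orbit $\gamma$ in $\Lambda$ there are a solution $y$ of the Hamiltonian $\mathcal H=H+K$ and a piecewise linear function $s$ such that
\[
|s(0)|\le2\tau,\qquad |s'-1|\le C\Delta,\qquad |y(t)-\gamma(s(t))|\le C\Delta\quad\text{for all }t\in\R .
\]
If only $t\ge0$ is required, one can take $s(0)=0$.
\end{proposition}

\begin{proof}
We subtract a constant from $H$ so that $E=0$. Replacing $L$ by a multiple, we may assume that $D\varphi^L$ expands all vectors of $F^u$ by a factor at least $4$. Put $\gamma_i=\gamma(iL)$ and $\kappa_i=\kappa(\gamma_i,L)$. The $\kappa_i$ have one sign, and they are bounded away from $0$ and $\infty$.

\medskip\noindent\emph{Step 1: sections.}
At $\gamma_i$ choose an orthonormal basis $(e_a)$ of $F^u$, and the basis $(f_a)$ of $F^s$ with $\omega(f_a,e_b)=\delta_{ab}$. Let $\Sigma_i$ be the affine hyperplane of points
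\[
x=\gamma_i+\sum_a u_ae_a+\sum_a v_af_a+c\,\nu(\gamma_i).
\]
It is transverse to $X(\gamma_i)$, uniformly in $i$ and $\gamma$, and $\omega|_{\Sigma_i}=dv\wedge du$. Hence $p\cdot dq-v\cdot du=d\psi_i$ on $\Sigma_i$, for a function $\psi_i(x)$.

Near $\gamma_i$ we replace the coordinate $c$ by $h=\mathcal H(x,t)$, which is possible because $dH(\nu)=1$. In the coordinates $(u,v,t,h)$ of $\Sigma_i\times\R$, the Poincar\'e--Cartan form $\alpha=p\cdot dq-\mathcal H\,dt$ becomes
\begin{equation}\label{eq:PC}
\alpha=v\cdot du-h\,dt+d\psi_i .
\end{equation}
Following the flow of $\mathcal H$ for a time $L+\theta$ close to $L$ defines a Poincar\'e map
\[
g_i:(u,v,t,h)\mapsto(u',v',t',h'),\qquad t'=t+L+\theta,
\]
from $\Sigma_i\times\R$ to $\Sigma_{i+1}\times\R$. It is defined for $(u,v,h)$ in a fixed ball, and it commutes with $t\mapsto t+\tau$. For $K=0$, its linear part at $u=v=h=0$ is, by (\ref{eq:kappa}),
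\begin{equation}\label{eq:lin}
u'=A_iu,\qquad v'=A_i^{-T}v,\qquad \theta=\kappa_ih,\qquad h'=h,\qquad\text{with }\|A_i^{-1}\|\le\tfrac14 .
\end{equation}
By compactness of $\Lambda$, the maps $g_i$ for $K=0$ have uniformly bounded derivatives up to any fixed order. By (\ref{eq:K}) and Gronwall's inequality, $K$ changes them by $O(\Delta)$ in $C^1$. Finally, along the arc of solution joining the two sections,
\begin{equation}\label{eq:dh}
h'-h=\int_t^{t'}\partial_tK\,dt=O(\Delta^2)\quad\text{in }C^1 .
\end{equation}

\medskip\noindent\emph{Step 2: generating functions.}
Put $z=(u',v,\theta)$ and $|z|=\max(|u'|,|v|,|\theta|)$. By (\ref{eq:lin}) and the inverse function theorem, $(z,t)$ are coordinates on the domain of $g_i$, for $z$ in a fixed ball.

The form $g_i^*\alpha-\alpha$ is the differential of the integral of $\alpha$ along the arc, which is $\tau$-periodic in $t$. So (\ref{eq:PC}) gives $v'\cdot du'-h'dt'-v\cdot du+h\,dt=db_i$, with $b_i$ also $\tau$-periodic. Therefore $S_i(z,t)=b_i+u\cdot v$ is $\tau$-periodic in $t$ and describes $g_i$ through
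\begin{equation}\label{eq:gen}
u=\partial_vS_i,\qquad v'=\partial_{u'}S_i,\qquad h'=-\partial_\theta S_i,\qquad h'-h=-\partial_tS_i .
\end{equation}
In view of (\ref{eq:lin}) we write
\begin{equation}\label{eq:S}
S_i=v\cdot A_i^{-1}u'-\frac{\theta^2}{2\kappa_i}+P_i(z,t).
\end{equation}
For $K=0$ the remainder $P_i$ is independent of $t$ and, up to a constant, vanishes to third order at $z=0$. By (\ref{eq:gen}), $K$ changes the first and second derivatives of $P_i$ by $O(\Delta)$. Since the period is at most $1$, it changes $P_i$ itself by $O(\Delta)$, up to a constant. Dropping the constants, and using (\ref{eq:dh}),
\[
|D_z^jP_i|\le C(|z|^{3-j}+\Delta)\quad(j=0,1,2),\qquad |\partial_tP_i|\le C\Delta^2 .
\]

We now multiply $P_i$ by $\chi(z/\rho)$, where $\chi$ is smooth, equals $1$ for $|z|\le\frac12$ and vanishes for $|z|\ge1$. We keep the names $P_i$ and $S_i$. These functions are now defined for all $z$, and $|D_z^2P_i|\le C(\rho+\Delta/\rho^2)$. Fix $\eta>0$ with $\eta\le\frac14$ and $\eta|\kappa_i|\le\frac12$. Choosing first $\rho$ and then $\Delta_0$ small, we obtain
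\begin{equation}\label{eq:P}
\begin{gathered}
\partial_{u'}P_i,\ \partial_vP_i,\ \partial_\theta P_i\ \text{ are $\eta$-Lipschitz in }z,\\
|D_zP_i(0,t)|\le C\Delta,\qquad |\partial_tP_i|\le C\Delta^2 .
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 3: elimination of the hyperbolic variables.}
Fix $M\ge2$. Set $v_0=u_M=0$, $w=(u_i,v_i)_{0<i<M}$ and $z_i=(u_{i+1},v_i,\theta_i)$. For the moment we treat $\theta=(\theta_i)_{0\le i<M}$ and $\mathbf t=(t_i)_{0\le i<M}$ as independent variables, and define
\[
\mathcal A(w,\theta,\mathbf t)=\sum_{i=0}^{M-1}S_i(z_i,t_i)-\sum_{i=1}^{M-1}u_i\cdot v_i .
\]
The equation $\partial_w\mathcal A=0$ reads, for $0<i<M$,
\begin{equation}\label{eq:w}
u_i=A_i^{-1}u_{i+1}+\partial_vP_i(z_i,t_i),\qquad
v_i=A_{i-1}^{-T}v_{i-1}+\partial_{u'}P_{i-1}(z_{i-1},t_{i-1}).
\end{equation}
The right side is a contraction in $w$ for the supremum norm, with constant $\frac14+\eta\le\frac12$. So (\ref{eq:w}) has a unique solution $w(\theta,\mathbf t)$. It is smooth, bounded, $1$-Lipschitz in $\theta$ for the supremum norms, and $\tau$-periodic in each $t_i$ separately.

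Let $F(\theta,\mathbf t)=\mathcal A(w(\theta,\mathbf t),\theta,\mathbf t)$. Then $\partial_{\theta_i}F=\partial_\theta S_i(z_i,t_i)$ and $\partial_{t_i}F=\partial_tP_i(z_i,t_i)$. With constants independent of $M$, it follows that
\begin{itemize}
\item[(a)] $F$ is $\tau$-periodic in each $t_i$, and $|\partial_{t_i}F|\le C\Delta^2$;
\item[(b)] each $\partial_{\theta_i}F$ is $C$-Lipschitz in $\theta$ for the supremum norm.
\end{itemize}

Now impose $t_i=iL+\theta_0+\dots+\theta_{i-1}$, and call $\Phi(\theta)$ the resulting function. It differs from $-\sum\theta_i^2/(2\kappa_i)$ by a bounded function. Since the $\kappa_i$ have one sign, $\Phi$ has a global maximum or a global minimum. Let $\theta$ be such an extremizer, and put
\[
h_{i+1}=-\partial_\theta S_i(z_i,t_i)\quad(0\le i<M),\qquad h_0=h_1+\partial_tP_0(z_0,0).
\]
The equations $\partial_{\theta_i}\Phi=0$ say that $h_{i+1}=\sum_{j>i}\partial_tP_j(z_j,t_j)$. Hence
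\begin{equation}\label{eq:h}
h_M=0,\qquad h_{i+1}-h_i=-\partial_tP_i(z_i,t_i)=O(\Delta^2)\qquad(0\le i<M).
\end{equation}

\medskip\noindent\emph{Step 4: an extremizer does not drift in energy.}
We claim that
\begin{equation}\label{eq:nodrift}
|h_j|\le C\Delta\qquad\text{for }0\le j\le M,
\end{equation}
with $C$ independent of $M$. Let $m=\lceil1/\Delta\rceil$. If $j>M-m$, the claim follows from (\ref{eq:h}).

Otherwise, define $\theta^\pm$ by adding $\pm\tau/m$ to each of $\theta_j,\dots,\theta_{j+m-1}$. The times $t_i$ with $i\le j$ do not move. Those with $i\ge j+m$ move by exactly $\pm\tau$, which has no effect on $F$ by (a). The remaining $m-1$ times move by less than $\tau$, which changes $F$ by $O(m\tau\Delta^2)$. By (b) and (\ref{eq:h}),
\begin{align*}
\Phi(\theta^\pm)-\Phi(\theta)
&=\mp\frac{\tau}{m}\sum_{i=j}^{j+m-1}h_{i+1}+O\Big(\frac{\tau^2}{m}\Big)+O(m\tau\Delta^2)\\
&=\mp\tau h_j+O(\tau\Delta).
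\end{align*}
Since $\theta$ is a global extremizer, these two differences are both nonnegative or both nonpositive. This proves (\ref{eq:nodrift}).

\medskip\noindent\emph{Step 5: conclusion.}
Let $Z=\max_i|z_i|$. By (\ref{eq:P}) and (\ref{eq:w}), the $u$ and $v$ components of the $z_i$ are at most $Z/2+C\Delta$ in norm. By (\ref{eq:S}) we have $\theta_i=\kappa_i(h_{i+1}+\partial_\theta P_i)$, so (\ref{eq:P}) and (\ref{eq:nodrift}) give the same bound for $|\theta_i|$. Thus $Z\le C\Delta$.

For small $\Delta_0$ this is less than $\rho/2$, so the cutoff is inactive. Define $u_0$ and $v_M$ by (\ref{eq:gen}); both are $O(\Delta)$. Then (\ref{eq:w}) and (\ref{eq:h}) show that $g_i$ maps $(u_i,v_i,t_i,h_i)$ to $(u_{i+1},v_{i+1},t_{i+1},h_{i+1})$. We have found a solution of $\mathcal H$ that crosses $\Sigma_0,\dots,\Sigma_M$ at times $t_0=0,\dots,t_M$, with
\begin{equation}\label{eq:bounds}
|u_i|+|v_i|+|h_i|+|t_{i+1}-t_i-L|\le C\Delta .
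\end{equation}

Letting $M\to\infty$ along a diagonal subsequence gives a forward solution. For a solution on $\R$, apply the construction to $\Sigma_{-M},\dots,\Sigma_M$, translate time by a multiple of $\tau$ so that $t_0\in[0,\tau)$, and again pass to the limit. In both cases let $s$ be piecewise linear with $s(t_i)=iL$. The assertions follow from (\ref{eq:bounds}) and Gronwall's inequality on each $[t_i,t_{i+1}]$.
\end{proof}

\section{The SALI chaos indicator}
\label{sec:sali}

Given two deviation vectors with normalizations $\hat\xi^1_k$ and $\hat\xi^2_k$, the index of \cite{S01} is
\[
\SALI_k=\min\big\{|\hat\xi^1_k+\hat\xi^2_k|,\ |\hat\xi^1_k-\hat\xi^2_k|\big\}.
\]
It lies between $|\hat\xi^1_k\wedge\hat\xi^2_k|$ and $\sqrt2\,|\hat\xi^1_k\wedge\hat\xi^2_k|$. On a chaotic orbit of the flow it decays like $e^{-(\sigma_1-\sigma_2)t}$, where $\sigma_1,\sigma_2$ are the two largest Lyapunov exponents \cite{SABV}. For two degrees of freedom $\sigma_2=0$.

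Some care is needed to recover this law with error $O(\tau^r)$. The flow is a shear on $F^c$, and a general perturbation of size $\tau^r$ of a shear creates exponents of size $\tau^{r/2}$. Estimate (\ref{eq:dh}) excludes this. Let
\[
\lambda(s)=\log\big|\det\big(D\varphi^s|_{F^u(\gamma(0))}\big)\big|
\]
measure the unstable expansion along the true orbit.

\begin{theorem}\label{th:sali}
Let $(x_k)$ be the numerical orbit constructed in Theorem~\ref{th:main}, and let the deviation vectors be computed by (\ref{eq:gsi}). For Lebesgue almost every choice of their initial values, and for all sufficiently large $k$,
\begin{equation}\label{eq:vol}
\big|\log|\xi^1_k\wedge\dots\wedge\xi^m_k|-\lambda(k\tau)\big|\le C\tau^r\,k\tau\qquad\text{for }m=n-1,\ n .
\end{equation}
In particular, for $n=2$,
\[
\big|\log\SALI_k+\lambda(k\tau)\big|\le C\tau^r\,k\tau .
\]
Thus if $n=2$ and $\gamma$ has largest Lyapunov exponent $\sigma_1$, every limit point of $-\log\SALI_k/(k\tau)$ is within $C\tau^r$ of $\sigma_1$.
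\end{theorem}

\begin{proof}
We keep the notation of Proposition~\ref{prop:forced}, with $\Delta=C\tau^r$. The matrix $Q_k=D\Psi_\tau^k(x_0)$ is the linearized flow of $\mathcal H$ from time $0$ to time $k\tau$. To a deviation $\xi$ at time $t_i$ associate the vector $(\xi+\delta t\,J\nabla\mathcal H,\ \delta t)$, with $\delta t$ chosen so that it is tangent to $\Sigma_i\times\R$. These isomorphisms and their inverses are uniformly bounded, and they conjugate the linearized flow to the matrices $Dg_i$.

By (\ref{eq:bounds}), $Dg_i$ differs from (\ref{eq:lin}) by $O(\Delta)$. By (\ref{eq:dh}), its last row is $\delta h'=\delta h+O(\Delta^2)$. In the variables $(\delta u,\delta v,\delta t,\delta h/\Delta)$ it therefore becomes
\[
B_i=\operatorname{diag}\big(A_i,\ A_i^{-T},\ 1,\ 1\big)+O(\Delta).
\]
All singular values of $A_i$ are at least $4$. Hence
\[
\|\wedge^mB_i\|\le|\det A_i|\,(1+C\Delta)\qquad\text{for }m=n-1,\ n .
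\]

For a lower bound, write an $(n-1)$-vector as $(a,b)$, where $a$ is its component along $e_1\wedge\dots\wedge e_{n-1}$. In this splitting $\wedge^{n-1}B_i$ is $O(\Delta)$-close to a block diagonal matrix. The first block is $\det A_i$, and the second has norm at most $|\det A_i|/4$. So the cone $|b|\le|a|$ is invariant, and in it $|a|$ is multiplied by at least $|\det A_i|(1-C\Delta)$.

If $t_i\le k\tau<t_{i+1}$, then $iL=k\tau+O(\Delta k\tau+1)$. Also $\sum_{0\le j<i}\log|\det A_j|=\lambda(iL)$, and $|\lambda(s)-\lambda(s')|\le C(1+|s-s'|)$. Undoing the rescaling of $\delta h$ costs a fixed power of $\Delta$, so
\begin{equation}\label{eq:norm}
\log\|\wedge^mQ_k\|=\lambda(k\tau)+O\big(\Delta k\tau+|\log\Delta|\big)
\end{equation}
for $m=n-1$, and the upper bound holds for $m=n$. The $n$-th singular value of a symplectic matrix is at least $1$. Hence $\|\wedge^nQ_k\|\ge\|\wedge^{n-1}Q_k\|$, and (\ref{eq:norm}) holds for $m=n$ as well.

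Let $a_1,\dots,a_m$ be the leading right singular vectors of $Q_k$. Then
\[
|\xi^1_k\wedge\dots\wedge\xi^m_k|\ge\|\wedge^mQ_k\|\;\big|\det(a_j\cdot\xi^l_0)_{j,l}\big| .
\]
For independent standard Gaussian initial vectors, this determinant is that of an $m\times m$ standard Gaussian matrix. It is smaller than $k^{-2}$ in absolute value with probability $O(k^{-2})$. By the Borel--Cantelli lemma and (\ref{eq:norm}), estimate (\ref{eq:vol}) holds almost surely for large $k$. For $n=2$, apply it to $\xi^1_k$, $\xi^2_k$ and $\xi^1_k\wedge\xi^2_k$.
\end{proof}

\section{Results}
\label{sec:results}

We now deduce that the integrator has the correct amount of chaos, show that neither symplecticity nor twist can be dropped, and turn to the two model problems.

\subsection{Convergence of the topological entropy}

Fix a compact neighborhood $\mathcal N\subset U$ of the set under study. Let $\mathcal K_\tau(d)$ be the compact invariant set of points whose whole numerical orbit stays in $\mathcal N\cap\{|H-E|\le d\}$. We write $\ent$ for topological entropy, equal to $0$ on the empty set.

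A \emph{horseshoe} is a hyperbolic set on which the flow is the suspension, with continuous roof function, of a mixing subshift of finite type with positive entropy.

\begin{theorem}\label{th:ent}
Let $\Psi_\tau$ be a symplectic integrator of order $r$.
\begin{itemize}
\item[(i)] For every twisted hyperbolic set $\Lambda\subset\{H=E\}$ there is $C$ such that, for all small $\tau$,
\[
\frac1\tau\,\ent\big(\Psi_\tau|\mathcal K_\tau(C\tau^r)\big)\ge\ent(\varphi^1|\Lambda)-C\tau^r .
\]
\item[(ii)] Let $n=2$, and let $\mathcal E=\mathcal N\cap\{H=E\}$ be a compact regular component of the energy level, interior to $\mathcal N$. Assume that every horseshoe in $\mathcal E$ contains a periodic orbit with $T'(E)\ne0$. If $d(\tau)\to0$ and $d(\tau)/\tau^r\to\infty$, then
\[
\lim_{\tau\to0}\frac1\tau\,\ent\big(\Psi_\tau|\mathcal K_\tau(d(\tau))\big)=\ent(\varphi^1|\mathcal E).
\]
\end{itemize}
\end{theorem}

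The assumption on horseshoes in (ii) holds for the homogeneous potentials of Section~\ref{sec:method}. For analytic $H$ it holds at all but countably many energies, unless some family of hyperbolic periodic orbits has constant period. Indeed, these orbits are covered by countably many analytic families, and on each one $T'$ has isolated zeros.

We need to extract twisted subsets from a horseshoe.

\begin{lemma}\label{lem:sub}
Suppose that a horseshoe $\Lambda$ contains a periodic orbit with $T'(E)\ne0$. For every $b<\ent(\varphi^1|\Lambda)$ there is a twisted hyperbolic set $\Lambda'\subset\Lambda$ with $\ent(\varphi^1|\Lambda')>b$.
\end{lemma}

\begin{proof}
Let $\ell$ be the roof function over the subshift, and put $\hat\kappa(x)=\kappa(x,\ell(x))$. By Abramov's formula there is a shift-invariant measure $\mu$ whose entropy satisfies $\ent(\mu)/\int\ell\,d\mu>b$. By (\ref{eq:period}), the measure $\mu_*$ on the given periodic orbit has $\int\hat\kappa\,d\mu_*\ne0$. For a suitable small $a>0$, the measure $\mu'=(1-a)\mu+a\mu_*$ therefore satisfies both
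\[
\ent(\mu')\Big/\!\int\ell\,d\mu'>b\qquad\text{and}\qquad\int\hat\kappa\,d\mu'\ne0 .
\]

Mixing subshifts of finite type have the following property \cite{PS}. Given an invariant measure $\mu'$, a weak neighborhood of it and $\epsilon>0$, there is a closed invariant subset with entropy larger than $\ent(\mu')-\epsilon$, all of whose invariant measures lie in that neighborhood. Let $\Lambda'$ be the suspension of such a subset. If the neighborhood and $\epsilon$ are small, its entropy exceeds $b$, again by Abramov's formula. The means of $\hat\kappa$ for all invariant measures of the subset have one sign and stay away from zero. Hence the Birkhoff sums of $\hat\kappa$ tend uniformly to $+\infty$ or to $-\infty$, and $\Lambda'$ is twisted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ent}]
(i) The flow on a hyperbolic set is entropy expansive \cite{Bowen}, so its entropy is attained at a fixed scale. That is, for some $\epsilon>0$, the maximal number $N(T)$ of orbits that are pairwise $3\epsilon$-separated on $[0,T]$ satisfies $\limsup T^{-1}\log N(T)=\ent(\varphi^1|\Lambda)$. Shadow each of these orbits by Theorem~\ref{th:main}, and put $T_1=(1+C\tau^r)T+1$.

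Let $c$ bound $|X|$ on $\Lambda$. The lags $s(t)-t$ are $C\tau^r$-Lipschitz and at most $2\tau$ at $t=0$. Sample them on $[0,T_1]$ at spacing $\epsilon/(4cC\tau^r)$, and round the values to multiples of $\epsilon/(4c)$. Each rounded value leaves at most three possibilities for the next. This sorts the lags into at most $C\exp(C\tau^rT)$ classes, and two lags in one class differ by at most $\epsilon/c$.

Take two orbits in the same class, more than $3\epsilon$ apart at some time $s_*\in[0,T]$. Choose $k$ with $0\le k\tau\le T_1$ and $|s(k\tau)-s_*|\le2\tau$. By (\ref{eq:main}), the two numerical orbits are at distance at least $3\epsilon-\epsilon-O(\tau)>\epsilon$ at step $k$. So $\mathcal K_\tau(C\tau^r)$ contains at least $C^{-1}N(T)\exp(-C\tau^rT)$ orbits that are $\epsilon$-separated within $T_1/\tau$ steps. Letting $T\to\infty$ gives (i).

(ii) For a smooth flow without equilibria on a closed three-manifold, a positive topological entropy is the supremum of the entropies of horseshoes. This is Katok's theorem \cite{Katok} in its version for flows \cite{LY,LS}. Together with Lemma~\ref{lem:sub} and (i), it shows that the lower limit is at least $\ent(\varphi^1|\mathcal E)$.

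For the upper limit we use the theorem of Yomdin and Newhouse \cite{Yomdin,Newhouse}. If diffeomorphisms $f_j$ of a compact manifold converge to $f$ in $C^\infty$, and $f_j$-invariant measures $\mu_j$ converge weakly to $\mu$, then $\limsup\ent(f_j,\mu_j)\le\ent(f,\mu)$.

Take $V\supset\mathcal N$ in Lemma~\ref{lem:susp}, and a cutoff $\chi$ supported in $V$ and equal to $1$ near $\mathcal N$. Let $f_\tau$ be the flow of $\chi\,(H+K_\tau)$ from time $0$ to time $\tau\lfloor1/\tau\rfloor$, viewed on a large torus. Then $f_\tau$ converges in $C^\infty$ to the time-one map of $\chi H$, and it coincides with $\Psi_\tau^{\lfloor1/\tau\rfloor}$ on $\mathcal K_\tau(d(\tau))$. Choose invariant measures of almost maximal entropy on these sets. Their weak limits are $\varphi^1$-invariant and supported in $\mathcal E$, so the variational principle gives the upper bound.
\end{proof}

\subsection{Comparison with a non-symplectic scheme and role of the twist}

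Both examples have $n=2$ and use the action $I=(p_1^2+q_1^2)/2$, with conjugate angle $\vartheta$.

\medskip\noindent\emph{Theorem~\ref{th:main} fails for $RK4$.}
Let $H=I+I^2/2+p_2q_2$. The circle $\{I=I_0,\ p_2=q_2=0\}$ is a hyperbolic periodic orbit. It is twisted, because its period is $2\pi/(1+I_0)$.

The variable $\zeta=p_1+iq_1$ obeys $\dot\zeta=i(1+I)\zeta$. Since $RK4$ commutes with rotations, one step multiplies $I$ by a polynomial $R(\tau,I)$. Complex conjugation shows that $R$ is even in $\tau$, and the order of the method gives $R=1+O(\tau^5)$. Hence $R-1$ is divisible by $\tau^6$. At $I=0$,
\[
R(\tau,0)=\Big|1+i\tau-\frac{\tau^2}2-\frac{i\tau^3}6+\frac{\tau^4}{24}\Big|^2=1-\frac{\tau^6}{72}+\frac{\tau^8}{576}.
\]
So there is $I_*>0$ such that $R\le1-\tau^6/100$ for $I\le I_*$ and all small $\tau$. Every numerical orbit with $I\le I_*$ then has $I_k\to0$. None of them stays near the circle $I_0=I_*/2$, however small the step.

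\medskip\noindent\emph{Theorem~\ref{th:main} fails without twist.}
Let $H=I+p_2q_2$ near $I=1$, so that all the circles have period $2\pi$. For large $j$ put $\tau_j=2\pi/j+e^{-2j}$ and $b_j(\tau)=b(j^2(\tau-\tau_j))$, where $b$ is smooth, supported in $[-1,1]$, and $b(0)=1$. The $b_j$ have disjoint supports. Let $\Psi_\tau$ be the map
\[
I\mapsto I+\sum_jb_j(\tau)\,e^{-j}\sin j\vartheta,
\]
which leaves the other variables fixed, followed by $\varphi^\tau$. It is exact symplectic and smooth in $(\tau,x)$, and it is an integrator of every order.

For $\tau=\tau_j$ and $a=je^{-2j}$,
\[
I_k-I_0=e^{-j}\sum_{l=0}^{k-1}\sin(j\vartheta_0+la)
=e^{-j}\,\frac{\cos(j\vartheta_0-\frac a2)-\cos\big(j\vartheta_0+(k-\frac12)a\big)}{2\sin(a/2)} .
\]
As $k$ varies, the right side oscillates with an amplitude of order $e^j/j$. Thus for large $j$ every numerical orbit leaves the region $|I-1|\le\frac12$.

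\subsection{H\'enon--Heiles system}

In both applications we use the following criterion. Suppose that a hyperbolic periodic orbit has $T'(E)\neq0$ and a homoclinic orbit that is transverse within its energy level. By the Smale--Birkhoff theorem it lies in a horseshoe. By Lemma~\ref{lem:sub}, the level then contains a twisted hyperbolic set of positive entropy.

\begin{corollary}\label{cor:hh}
Consider the H\'enon--Heiles Hamiltonian \cite{HH}
\[
H=\tfrac12(p_1^2+p_2^2+q_1^2+q_2^2)+q_1^2q_2-\tfrac13q_2^3 .
\]
There is $E_1>1/6$ such that every level $E\in(1/6,E_1)$ contains a twisted hyperbolic set of positive entropy. Hence, for every symplectic integrator of order $r$ and all small $\tau$, the numerical map has a compact invariant set in $\{|H-E|\le C\tau^r\}$ with entropy at least $\tau/C$. Along the shadowing orbits in this set, the \SALI{} decays exponentially at the rate given by Theorem~\ref{th:sali}.
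\end{corollary}

\begin{proof}
The point $q=(0,1)$, $p=0$ is a saddle-center of energy $1/6$. With $Q=q_2-1$ the equations are
\[
\ddot q_1+3q_1=-2q_1Q,\qquad \ddot Q-Q=Q^2-q_1^2 .
\]
By Lyapunov's center theorem, it is surrounded by an analytic family of hyperbolic periodic orbits, with $q_1=a\cos\Omega t+O(a^3)$. The second equation gives
\[
Q=\tfrac12a^2+\tfrac1{26}a^2\cos2\Omega t+O(a^4).
\]
The first harmonic of the first equation then gives $\Omega^2=3+\frac{27}{26}a^2+O(a^4)$. Since $E=\frac16+\frac32a^2+O(a^4)$, we have $T'(E)<0$ for small $a$.

The invariant plane $q_1=p_1=0$ contains the homoclinic loop $Q=-\frac32\operatorname{sech}^2(t/2)$. Its normal variational equation is
\[
\ddot\xi+\big(3-3\operatorname{sech}^2(t/2)\big)\xi=0 .
\]
If such an equation has a nonzero reflection coefficient, then all small Lyapunov orbits have transverse homoclinic orbits \cite{Lerman,Ragazzo,Yagasaki}. Here we have a repulsive P\"oschl--Teller barrier, whose reflection probability is \cite[\S25]{LL}
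\[
\frac{\cosh^2(\pi\sqrt{47}/2)}{\sinh^2(2\pi\sqrt3)+\cosh^2(\pi\sqrt{47}/2)}>0 .
\]
The criterion applies, and we conclude by Theorems~\ref{th:main}, \ref{th:sali} and \ref{th:ent}(i).
\end{proof}

At the energy $E=1/8$ studied in \cite{LHC}, Theorem~\ref{th:ent}(ii) applies to the bounded component of the level provided that its assumption on horseshoes holds. We have not verified it there.

\subsection{Restricted three-body problem}

In the rotating frame, the planar circular problem with mass ratio $\mu$ has the Hamiltonian
\[
H=\tfrac12|p|^2+q_2p_1-q_1p_2-\frac{1-\mu}{r_1}-\frac{\mu}{r_2},
\]
where $r_1,r_2$ are the distances to the primaries. Let $E_\mu$ be the energy of the collinear equilibrium between them.

Llibre, Mart\'{\i}nez and Sim\'o \cite[Theorems A and B]{LMS} found a sequence $\mu_j\to0$ for which the Lyapunov orbits with energies slightly above $E_{\mu_j}$ have transverse homoclinic orbits. Capi\'nski and Zgliczy\'nski \cite{CZ} proved that, for all small $\mu$, this Lyapunov family has nonzero twist near the equilibrium. Our criterion gives the following.

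\begin{corollary}
For all large $j$, the conclusions of Corollary~\ref{cor:hh} hold for the planar circular restricted three-body problem with $\mu=\mu_j$, at all energies $E>E_{\mu_j}$ close enough to $E_{\mu_j}$.
\end{corollary}

The phase space is not simply connected here, but splitting methods are exact, so they are covered. We make no claim about the Kozai separatrix of the spatial problem considered in \cite{LHC}.

\section{Conclusions}
\label{sec:ccl}

The experiments of \cite{LHC} indicated that a symplectic integration of orbits and deviation vectors recovers the character of the motion over finite times. For twisted hyperbolic sets we have proved an infinite-time statement. At every small step, each true orbit has a numerical counterpart whose position, energy and expansion rate stay correct to the order of the method. This is a chaotic analogue of the numerical KAM theorem, and $RK4$ does not have this property.

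The theorem provides a suitable numerical orbit for each true one. It does not say that every numerical orbit starting near $\Lambda$ keeps its energy, and the drift found in \cite{GT} indicates that one should not expect this. We have assumed exact arithmetic, and we have not estimated the threshold $\tau_0$. It remains open whether the convergence of the entropy needs the assumption on the periods.

\end{document}
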